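\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\F{{\mathbb F}}
\def\G{\Gamma}
\def\E{\mathsf{E}}
\def\oM{{\rm M}}

\title{Exponential sums over multiplicative subgroups\\ via the sixth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short self-contained proof of Shkredov's bound $O(|\G|^{1/2}p^{1/6}\log^{1/6}|\G|)$ for exponential sums over a multiplicative subgroup $\G\subseteq\F_p^*$, and of the moment estimate that accompanies it. Both follow from a single inequality for the sixth moment. A change of variables takes the place of the eigenvalue method, and no upper bound on $|\G|$ is needed.
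}

\section{Introduction}

For a prime $p$ and a subgroup $\G\subseteq\F_p^*$ of order $t\ge2$, put
$$
S(\xi)=\sum_{x\in\G}e^{2\pi i\xi x/p}\,,\qquad \oM(\G)=\max_{\xi\ne0}|S(\xi)|\,.
$$
The classical inequality $\oM(\G)\le\sqrt p$ says nothing when $t\le\sqrt p$. Smaller subgroups have been treated by Stepanov's method \cite{HK} and by sum--product estimates \cite{BGK}. The subject of this note is the main theorem of Shkredov's paper \cite{Sh}. In its statement $\E(\G)$ is the additive energy of $\G$.

\begin{theorem}[Shkredov]\label{t:main}
If $t\le p^{2/3}$, then
\begin{equation}\label{f:max}
\oM(\G)\ll t^{1/2}p^{1/6}\log^{1/6}t
\end{equation}
and
\begin{equation}\label{f:moment}
\sum_{\xi\ne0}|S(\xi)|^{32/5}\ll t^{16/5}\,\E^{2/5}(\G)\,p^{6/5}\log^{9/5}t\,.
\end{equation}
\end{theorem}

In \cite{Sh} the estimate (\ref{f:moment}) carries the further hypothesis $p^{10}\ll t^{22}\E^2(\G)\log^9t$, which we shall not need. It turns out to be easier to prove a stronger statement, from which (\ref{f:max}) and (\ref{f:moment}) follow at once.

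\begin{theorem}\label{t:six}
For every subgroup $\G\subseteq\F_p^*$ of order $t\ge2$,
\begin{equation}\label{f:six}
\sum_{\xi\ne0}|S(\xi)|^6\ll p\,t^4\log t\,.
\end{equation}
\end{theorem}

The proof of (\ref{f:max}) in \cite{Sh} combines an inequality for the spectra of weighted operators with a quoted bound for the third additive energy of $\G$, which in turn rests on Stepanov's method. The proof of (\ref{f:moment}) also uses two dyadic decompositions, an application of Stepanov's lemma to the large values of $S$, and Konyagin's bound for the eighth moment.

Our argument has two parts. First, the identity $xy-x-y=(x-1)(y-1)-1$ and the Cauchy--Schwarz inequality bound the sixth moment in terms of the multiplicative energy of $\G-1$. Second, this energy is estimated with one auxiliary polynomial and a variance computation. Everything is proved below, including the step by Stepanov's method.

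The ingredients come from the following sources. The change of variables is due to Murphy, Rudnev, Shkredov and Shteinikov \cite{MRSS}. Together with the count of collinear triples in \cite{Sh3}, it gave them a bound equivalent to (\ref{f:six}) for $t\le\sqrt p$, so in that range Theorem \ref{t:six} is known. For larger subgroups the energy of $\G-1$ has a main term $t^4/p$, which Macourt, Shkredov and Shparlinski \cite{MSS} separated by a variance argument, as we do. Their error term for $p^{1/2}\log p\le t<p^{2/3}$ is $O(t^3p^{-1/2})$, too large to give (\ref{f:max}). We obtain $O(t^2\log t)$ for all $t$.

The auxiliary polynomial, and the reason why it is nonzero, are those of Heath-Brown and Konyagin \cite{HK}. Our Lemma \ref{l:stepanov} is a variant of their Lemma 5 and of its extension by Mit'kin \cite{Mit}. We choose the degrees asymmetrically, which removes the usual restrictions on the number of cosets, and with them the need to check side conditions. Up to constants the lemma also follows from Lewko's recent incidence theorem \cite{Le}, which we do not use.

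\section{Definitions}

Write $e(x)=e^{2\pi ix/p}$ and $u_+=\max\{u,0\}$. Logarithms are taken to base $2$, and all implied constants are absolute. For $A\subseteq\F_p$, the energies $\E(A)$ and $\E^\times(A)$ count the solutions in $A$ of $a+b=c+d$ and of $ab=cd$, respectively. Note that $\E(\G)\ge t^2$.

Let $Z=\F_p\setminus\{0,1\}$ and $q=|Z|=p-2$. We divide $Z$ into {\it cells}, placing $z$ and $w$ in the same cell when
$$
\frac wz\in\G\qquad\mbox{and}\qquad\frac{w-1}{z-1}\in\G\,.
$$
Thus the functions $z^t$ and $(z-1)^t$ are constant on each cell. Denote the sizes of the cells by $n_1,\dots,n_J$; these are the nonzero cyclotomic numbers of $\G$. A cell is determined by a pair of cosets of $\G$, so
\begin{equation}\label{f:cells}
1\le n_j\le t\,,\qquad\sum_jn_j=q\,,\qquad J\le\Big(\frac{p-1}{t}\Big)^2\le\Big(\frac q{t-1}\Big)^2\,.
\end{equation}

\section{Preliminaries}

The following lemma says that few points lie in large cells.

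\begin{lemma}\label{l:stepanov}
For every integer $k$ with $t^2/p\le k\le t$,
$$
\sum_j(n_j-4k)_+\le t^2/k^2\,.
$$
\end{lemma}

\begin{proof}
Let $U$ be the union of the cells with more than $4k$ elements, and let $s$ be their number. We must show that $|U|\le t^2/k^2+4ks$. Put $m=\lfloor t/k\rfloor\ge t/(2k)$ and $l=\lfloor2ks/m\rfloor$, and consider
$$
\Psi(X)=\sum_{a=0}^{m-1}\sum_{b=0}^{l}g_{ab}(X)\,X^{ta}(X-1)^{tb}\,,\qquad g_{ab}\in\F_p[X]\,,\quad\deg g_{ab}<k\,.
$$
Applying $D=X(X-1)\frac{d}{dX}$ to such a sum replaces each $g_{ab}$ by
$$
X(X-1)g_{ab}'+\big(ta(X-1)+tbX\big)g_{ab}\,,
$$
whose degree is larger by at most one. Since $X^t$ and $(X-1)^t$ are constant on a cell, each $D^h\Psi$ with $0\le h<k$ agrees on that cell with a polynomial of degree less than $2k$, which depends linearly on the $g_{ab}$. So $2k^2s$ homogeneous linear equations suffice to make all these $D^h\Psi$ vanish on $U$. There are $km(l+1)>2k^2s$ unknown coefficients, and we fix a nonzero solution.

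We claim that $\Psi\ne0$. Take the least $b$ for which some $g_{ab}$ is nonzero, and write $f=\sum_ag_{ab}X^{ta}=\sum_dc_dX^d$. Then $f\ne0$, because $k\le t$. It has at most $km\le t$ terms, and its degree is less than $tm\le t^2/k\le p$. If $\Psi=0$, then $(X-1)^t$ divides $f$. Evaluating $(X\frac d{dX})^hf$ at $1$ then gives $\sum_dc_dd^h=0$ for $0\le h<t$. The exponents $d$ are distinct modulo $p$, so this Vandermonde system forces $f=0$, a contradiction.

At a point of $Z$, the map $D$ lowers the multiplicity of a root by exactly one, as long as this multiplicity is positive and less than $p$. Since $k<p$, every point of $U$ is therefore a root of $\Psi$ of multiplicity at least $k$. Hence
$$
k|U|\le\deg\Psi<tm+tl\le t^2/k+4k^2s\,,
$$
as required.
\end{proof}

\section{The proof of the main result}

We first estimate the multiplicative energy of the shifted subgroup.

\begin{proposition}\label{p:energy}
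We have $\E^\times(\G-1)\le t^4/p+O(t^2\log t)$.
\end{proposition}

\begin{proof}
Let $z$ lie in a cell of size $n$. The substitution $x=w/z$, $y=(w-1)/(z-1)$ is a bijection between the points $w$ of this cell and the solutions $x,y\in\G$ of
$$
z(x-1)=(z-1)(y-1)\,.
$$
Discarding $x=y=1$, we see that $(z-1)/z$ is a ratio of two nonzero elements of $\G-1$ in exactly $n-1$ ways. The map $z\mapsto(z-1)/z$ permutes $Z$, and the remaining ratio $1$ occurs $t-1$ times. Also, $ab=cd=0$ has $(2t-1)^2$ solutions in $\G-1$. Consequently
$$
\sum_jn_j(n_j-1)=(t-1)(t-2)\,,\qquad\E^\times(\G-1)=\sum_jn_j(n_j-1)^2+O(t^2)\,.
$$
Put $\mu=(t-1)(t-2)/q$ and $\nu=1+\mu$, so that $\sum_jn_j^2=q\nu$ and $\mu\le t^2/p\le\mu+3$. Then
$$
\sum_jn_j(n_j-1)^2=q\mu^2+\sum_jn_j(n_j-\nu)^2\,.
$$
Here $q\mu^2\le t^4/p$. We split the last sum according to whether $n_j<48\nu$.

For the small cells, let $L=\max\{1,\mu\}$. Then $\nu=L+\mu/L\le2L$, and $J\le q/L$ by (\ref{f:cells}). So these cells contribute at most $48$ times
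$$
\nu\sum_j(n_j-\nu)^2=\nu^2(J\nu-q)\le\nu^2\,\frac{q\mu}{L^2}\le4t^2\,.
$$

If $n_j\ge48\nu$, then the interval $[n_j/16,\,n_j/8]$ lies inside $[t^2/p,\,t]$ and contains at least $n_j/32$ integers $k$. Each of them satisfies $k(n_j-4k)\ge n_j^2/32$. By Lemma \ref{l:stepanov}, the large cells contribute at most
$$
\sum_{n_j\ge48\nu}n_j^3\ll\sum_{t^2/p\le k\le t}k\sum_j(n_j-4k)_+\le\sum_{k=1}^{t}\frac{t^2}k\ll t^2\log t\,.
$$
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:six}]
Put
$$
F(\eta)=\sum_{x,y\in\G}e\big(\eta(x-1)(y-1)\big)\,.
$$
Then $F(0)=t^2$, and $\sum_\eta|F(\eta)|^2=p\,\E^\times(\G-1)$ by orthogonality. The map $(\lambda,x,y)\mapsto(\lambda xy,\lambda x,\lambda y)$ permutes $\G^3$, so
\begin{equation}\label{f:cube}
S(\xi)\,\overline{S(\xi)}^{\,2}=\sum_{\lambda,x,y\in\G}e\big(\xi\lambda(xy-x-y)\big)=\sum_{\lambda\in\G}e(-\xi\lambda)\,F(\xi\lambda)\,.
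\end{equation}
The Cauchy--Schwarz inequality gives $|S(\xi)|^6\le t\sum_{\lambda\in\G}|F(\xi\lambda)|^2$. Summing over $\xi\ne0$, we obtain
$$
\sum_{\xi\ne0}|S(\xi)|^6\le t^2\sum_{\eta\ne0}|F(\eta)|^2=t^2\big(p\,\E^\times(\G-1)-t^4\big)\ll p\,t^4\log t
$$
by Proposition \ref{p:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The function $S$ is constant on the cosets of $\G$, so the largest term in (\ref{f:six}) occurs at least $t$ times. Thus $\oM^6(\G)\ll p\,t^3\log t$, which is (\ref{f:max}). Further,
$$
\sum_{\xi\ne0}|S(\xi)|^{32/5}\le\oM^{2/5}(\G)\sum_{\xi\ne0}|S(\xi)|^6\ll p^{16/15}\,t^{1/5}\cdot t^4\log^{16/15}t\,.
$$
Since $t^{1/5}\le p^{2/15}$ and $t^4\le t^{16/5}\E^{2/5}(\G)$, this implies (\ref{f:moment}).
\end{proof}

\begin{remark}
It is noted in \cite{Sh} that (\ref{f:max}) also holds for the sums $\sum_{x\in\G}\chi(x)e(\xi x)$, where $\chi$ is any character of $\G$. The proof above covers this case too. Indeed, $\chi(\lambda xy)\overline{\chi(\lambda x)\chi(\lambda y)}=\overline{\chi(\lambda)}$, so the twist only inserts the factor $\overline{\chi(\lambda)}$ in (\ref{f:cube}), and the modulus of the sum is still constant on cosets.
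\end{remark}

\end{document}
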